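\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\ueq}{\stackrel{!}{=}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title[Quadratic residues as differences]
  {Quadratic residues as differences: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 11B13; Secondary: 11A15, 11T06, 05B10}

\begin{document}
\baselineskip = 16pt

\begin{abstract}
Lev and Sonn asked for which primes $p$ the non-zero differences of a set
$A\subseteq\F_p$ can run through the quadratic residues, each residue
occurring once. They excluded the range $13<p<10^{18}$. Kalmynin later showed
that $5$ and $13$ are the only such primes, and Cochrane, Yip, and Yoo
shortened his argument. Both proofs pass from the Hanson--Petridis polynomial
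to a non-linear differential equation of order four.

We give a simpler proof, which needs neither. Two coefficients of the power
series $\prod_{a,b\in A}(1-(a+yb)z)^{-1}$ show that $A$ is a translate of a
multiplicative coset, and one power sum then shows that $|A|\le 3$.
\end{abstract}

\maketitle

\section{Background and Motivation}\label{s:background}

Let $\cR_p$ be the set of non-zero squares modulo an odd prime $p$. A
conjecture of S\'ark\"ozy \cite{Sa} predicted that, for $p$ large, $\cR_p$ is
not the sum of two sets with at least two elements each. Shkredov \cite{Sh}
settled the case of equal summands. Turning from sums to differences, Lev and
Sonn \cite{LS} asked whether
\begin{equation}\label{e:cover}
  A-A=\cR_p\cup\{0\}
\end{equation}
is possible for large $p$, and studied the following form of the question.

\smallskip
\begin{quotation}
\emph{For which $p$ is there a set $A\subseteq\F_p$ satisfying
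\eqref{e:cover} in which different ordered pairs of distinct elements have
different differences?}
\end{quotation}
\smallskip

The sets $\{2,3\}\subseteq\F_5$ and $\{2,5,6\}\subseteq\F_{13}$ qualify, and
Lev and Sonn conjectured that no other prime does. They obtained necessary
conditions from character sums, the theory of difference sets, ideal
factorization in cyclotomic fields, and biquadratic reciprocity. A computer
search based on these conditions disposed of all primes $13<p<10^{18}$.

Hanson and Petridis \cite{HP} proved by Stepanov's method that
$A-A\subseteq\cR_p\cup\{0\}$ implies $|A|(|A|-1)\le(p-1)/2$, so that the two
forms of the question are equivalent. Di Benedetto, Solymosi, and White
\cite{DSW} derived the same bound from R\'edei polynomials. The conjecture
itself was proved by Kalmynin \cite{K}, together with that of S\'ark\"ozy.
He factors the auxiliary polynomial of \cite{HP}, applies the factorization
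to fractional linear images of $A$, and arrives at a non-linear differential
equation of order four for $\prod_{a\in A}(x-a)$, whose solutions he then
classifies.

The simplest proof that we know of is due to Cochrane, Yip, and Yoo
\cite[Section~4]{CYY}. They expand the Hanson--Petridis factorization at each
of its roots, extract two local relations, lift these to a fourth-order
differential identity, and finish by comparing coefficients. For large $p$,
the conjecture also follows from Cochrane's recent bound $O(p^{2/5})$ for the
clique number of the Paley graph \cite{C}.

The proof given below uses no interpolation, local expansions, or non-linear
differential equations, and no primes have to be examined separately. Its
only prerequisites are Newton's identities and the binomial theorem.

\section{Summary of Results}\label{s:summary}

Throughout, $p$ is an odd prime, $A\subseteq\F_p$ is non-empty, and $n:=|A|$.
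Except in the Appendix we write $d:=(p-1)/2$, so that $\cR_p$ is the set of
roots of $x^d-1$, and the set $\cN_p$ of non-residues is the set of roots of
$x^d+1$. As in \cite{LS}, the notation $A-A\ueq\cR_p$ means that
\eqref{e:cover} holds and each residue is represented just once. In this case
$d=n(n-1)$.

\begin{theorem}\label{t:main}
If $A-A\ueq\cR_p$, then $p=5$ or $p=13$.
\end{theorem}

Since $n<p$, we can translate $A$ to make the sum of its elements vanish. The
main step is then as follows.

\begin{proposition}\label{p:coset}
Suppose that $A-A\ueq\cR_p$, $n\ge3$, and $\sum_{a\in A}a=0$. Then $n$ is
odd, and $A$ is the set of roots of $x^n-\theta$ for some
$\theta\in\F_p^\times$ satisfying
  $$ \binom{2n-1}{n}\theta^{n-1}=n. $$
\end{proposition}

These statements contain Theorems 1--5 of \cite{LS}, along with the outcome
of the computation made there. For $p>13$ this is immediate. For $p=13$, the
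proposition makes $A$ a translate of a coset of $\{1,3,9\}$. Hence $A$ is not
of the form $\{0,\pm c\}$, and the only prime divisor $3$ of $(p-1)/4$ is a
multiplier of $A$ and has odd order modulo $p$; moreover, $n(n-1)=3\cdot2$.
This is what Theorems 2--5 of \cite{LS} assert for $p=13$. For $p=5$ the
number $(p-1)/4$ has no prime divisors, and there is nothing to check.

A few more lines remove the uniqueness assumption.

\begin{theorem}\label{t:cover}
If $A-A=\cR_p\cup\{0\}$, then $A-A\ueq\cR_p$; consequently, $p=5$ or $p=13$.
\end{theorem}

Both theorems are known from \cite{HP,K}; our contribution is the proof of
Theorem~\ref{t:main}. We work with the reciprocal of the R\'edei polynomial
\cite{R} of the grid $A\times A$, which records the sums $a+yb$ with
$a,b\in A$. Letting $y$ run over the non-residues constrains its
coefficients. This is Sz\H onyi's method \cite{Sz}, and our
Lemma~\ref{l:divisible} and Section~\ref{s:cover} are a power series version
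of its application to grids in \cite{DSW}. The distinctness of the sums for
non-residues $y$ is also part of \cite[Claim~1]{LS}. Vanishing power sums of
$A$ are used in \cite{LS}, and the first non-vanishing one is a basic tool in
the work on sumsets in \cite{K,CYY}. The step that appears to be new is the
use of the value $y=-1$, where the hypothesis determines the whole series. It
allows us to find two coefficients exactly, and to compare them at $y=0$.

The series is introduced in Section~\ref{s:series}.
Proposition~\ref{p:coset} is proved in Section~\ref{s:coset}, and
Theorem~\ref{t:main} in Section~\ref{s:main}. The remaining parts are not
needed for Theorem~\ref{t:main}: Section~\ref{s:cover} contains the proof of
Theorem~\ref{t:cover}, and the Appendix adapts the argument to subgroups of
any index, which is the generality of \cite{K,CYY}.

\section{The Series and Its Coefficients}\label{s:series}

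All polynomials and power series are over $\F_p$, and the variables $a,b$
always run over $A$. Put
  $$ g(z):=\prod_a(1-az)=\sum_{i=0}^n g_iz^i $$
and
  $$ G(z,y):=\prod_{a,b}\frac1{1-(a+yb)z}=\sum_{j\ge0}h_j(y)z^j. $$
Thus $h_j$ is a polynomial of degree at most $j$. Write $u_j:=h_j(0)$, with
$u_j:=0$ for $j<0$. The series $U:=\sum_j u_jz^j$ equals $g^{-n}$, so that
$gU'+ng'U=0$; that is,
\begin{equation}\label{e:rec}
  \sum_{i=0}^n (j-i+ni)\,g_iu_{j-i}=0,\qquad j\ge1.
\end{equation}

\begin{lemma}\label{l:divisible}
Suppose that $A-A\subseteq\cR_p\cup\{0\}$. Then $n^2\le p$, and $h_j(y)$ is
divisible by $1+y^d$ whenever $p-n^2<j<p-1$. In particular, $h_j=0$ for
$p-n^2<j<d$.
\end{lemma}

\begin{proof}
Let $\nu\in\cN_p$. The $n^2$ sums $a+\nu b$ are distinct, since
$a-a'=\nu(b'-b)$ is possible only if both sides vanish. As
$\prod_{s\in\F_p}(1-sz)=1-z^{p-1}$, we get
  $$ G(z,\nu)=\frac1{1-z^{p-1}}\prod_{s\in\F_p\setminus(A+\nu A)}(1-sz). $$
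The last product has degree at most $p-n^2$. Hence, for $p-n^2<j<p-1$, the
polynomial $h_j$ vanishes at all $d$ roots of $1+y^d$.
\end{proof}

\section{$A$ is a Coset: the Proof of Proposition~\ref{p:coset}}
  \label{s:coset}

Here $d=n(n-1)$ is even, and $p-n^2=d-n+1$. The differences $a-b$ consist of
$n$ zeros and the $d$ roots of $x^d-1$, whence
\begin{equation}\label{e:minusone}
  G(z,-1)=\frac1{1-z^d}
\end{equation}
and
\begin{equation}\label{e:moments}
  \sum_{a,b}(a-b)^j=0,\qquad 0<j<d.
\end{equation}

Let $k$ be the least positive index with $g_k\ne0$. Since $g_1=-\sum_a a=0$,
we have $2\le k\le n<d$. By Newton's identities, the power sums
$\sigma_j:=\sum_a a^j$ vanish for $0<j<k$, while $\sigma_k=-kg_k\ne0$. For
$j=k$, equality \eqref{e:moments} therefore reads $(1+(-1)^k)n\sigma_k=0$,
showing that $k$ is odd. We now determine $h_d$ and $h_{d+k}$.

By Lemma~\ref{l:divisible} we have $h_d(y)=u_d(1+y^d)$, and $h_d(-1)=1$ by
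\eqref{e:minusone}. Thus
\begin{equation}\label{e:first}
  u_d=1/2.
\end{equation}

The lemma also gives $h_{d+k}(y)=(1+y^d)q(y)$ with $\deg q\le k$. For every
$a$ we have
  $$ \prod_b(1-az-ybz)=\sum_{i=0}^n g_i(yz)^i(1-az)^{n-i}
                                           \equiv(1-az)^n\pmod{y^k}. $$
Hence $G(z,y)\equiv G(z,0)$, and so $q(y)\equiv u_{d+k}$, modulo $y^k$.
Furthermore, $q(-1)=0$ by \eqref{e:minusone}. As $k$ is odd, it follows that
  $$ h_{d+k}(y)=u_{d+k}(1+y^d)(1+y^k), $$
and therefore $h'_{d+k}(-1)=2ku_{d+k}$. On the other hand, logarithmic
differentiation and \eqref{e:minusone} give
\begin{equation}\label{e:derivative}
  \frac{\partial G}{\partial y}(z,-1)
                           =\frac1{1-z^d}\sum_{a,b}\frac{bz}{1-(a-b)z}.
\end{equation}
We take the coefficient of $z^{d+k}$. Since $k\ge2$, we have
$(a-b)^{d+k-1}=(a-b)^{k-1}$ for all $a$ and $b$, equal or not; consequently,
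  $$ h'_{d+k}(-1)=2\sum_{a,b}b(a-b)^{k-1}=2n\sigma_k=-2nkg_k. $$
Comparing the two values of the derivative, we obtain
\begin{equation}\label{e:second}
  u_{d+k}=-ng_k.
\end{equation}

Finally, apply \eqref{e:rec} with $j=d+k$. The terms with $0<i<k$ vanish by
the choice of $k$. Those with $k<i\le n$ vanish by Lemma~\ref{l:divisible},
as then $d-n+1<j-i<d$. What remains is
  $$ (d+k)u_{d+k}+(d+nk)g_ku_d=0. $$
By \eqref{e:first} and \eqref{e:second}, this means that $2n(d+k)=d+nk$ in
$\F_p$. Since $2d=-1$ in $\F_p$, we get $nk=d+n=n^2$ there, and so $k=n$.

Thus $n$ is odd and $g(z)=1-\theta z^n$ with $\theta\ne0$; equivalently,
$\prod_a(x-a)=x^n-\theta$. Now $u_{d+n}$ is the coefficient of $z^{n^2}$ in
$(1-\theta z^n)^{-n}$, and \eqref{e:second} becomes
$\binom{2n-1}n\theta^n=n\theta$. This proves the proposition. \qed

\section{Proof of Theorem~\ref{t:main}: the Coset Has Three Elements}
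  \label{s:main}

As $p=2n(n-1)+1$, we have to show that $n\le3$. Suppose that $n>3$, so that
$2n<d$, and translate $A$ so that Proposition~\ref{p:coset} applies. Then $A$
is a coset of the subgroup of order $n$, and $\sigma_j$ equals
$n\theta^{j/n}$ if $n\mid j$ and vanishes otherwise. Since $n$ is odd,
\eqref{e:moments} with $j=2n$ gives
  $$ 0=\sum_{a,b}(a-b)^{2n}=n^2\theta^2\left(2-\binom{2n}n\right). $$
Hence $\binom{2n-1}n=\frac12\binom{2n}n=1$ in $\F_p$, and the proposition
yields $\theta^{n-1}=n$. However, $\theta^{n-1}=a^d=\pm1$ for any $a\in A$.
Thus $n\equiv\pm1\pmod p$, contrary to $1<n<p-1$. \qed

\medskip
Cosets were first excluded in \cite[Theorem~1]{LS}, by means of character
sums. For the coset $\{2,5,6\}\subseteq\F_{13}$ we have $\theta=8$ and
$\binom53\theta^2=3$, in agreement with the proposition. It escapes the
argument above because $2n=d$.

\section{Uniqueness is Automatic: the Proof of Theorem~\ref{t:cover}}
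  \label{s:cover}

Suppose that \eqref{e:cover} holds, but some residue is represented twice.
Then $n(n-1)>d$. Since $\cR_p=-\cR_p$, the number $d$ is even, and so in fact
$n(n-1)\ge d+2$. Translate $A$ to have $0\in A$; then $\deg g=n-1\ge1$.

By Lemma~\ref{l:divisible}, we have $u_j=0$ for $p-n^2<j<d$. This range
consists of $n^2-d-2\ge n$ consecutive integers, so \eqref{e:rec} shows by
induction that $u_j=0$ for all $p-n^2<j<p$. Hence $g^nQ\equiv1\pmod{z^p}$ for
a polynomial $Q$ of degree at most $p-n^2$. As $\deg(g^nQ)\le p-n$, it
follows that $g^nQ=1$, which is impossible for a non-constant $g$. \qed

\appendix
\section*{Appendix: Subgroups of arbitrary index}

Only Section~\ref{s:main} depends in an essential way on the subgroup $\cR_p$
having index $2$. Replacing that step with a second differentiation at
$y=-1$, we recover the general result.

\begin{theorem}[{Kalmynin \cite[Theorem~1]{K}}]
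Let $H<\F_p^\times$ be a subgroup of order $d$ and index $m\ge2$. If
$A-A=H\cup\{0\}$, then $d\in\{2,6\}$.
\end{theorem}

\begin{proof}
Put $e:=p-1-d=(m-1)d$ and $\Pi(y):=1+y^d+\dots+y^e$. The roots of $\Pi$ are
the $e$ elements of $\F_p^\times\setminus H$. Thus the proof of
Lemma~\ref{l:divisible} shows that $\Pi$ divides $h_j$ for $p-n^2<j<p-1$, and
that $h_j=0$ for $p-n^2<j<e$. Again $d$ is even, and the length of the last
range is $n^2-d-2$. As in Section~\ref{s:cover}, we conclude that $d=n(n-1)$
and the non-zero differences are pairwise distinct.

Assume that $n\ge3$ and $\sum_a a=0$, and define $k$ as in
Section~\ref{s:coset}. Equalities \eqref{e:minusone}, \eqref{e:moments}, and
\eqref{e:derivative} still hold, $k$ is odd, and $p-n^2=e-n+1$. Since
$\Pi(-1)=m$, the same reasoning as before gives
  $$ h_e(y)=\Pi(y)/m,\qquad h_{e+k}(y)=u_{e+k}\Pi(y)(1+y^k). $$
From \eqref{e:derivative} we get $mku_{e+k}=h'_{e+k}(-1)=mn\sigma_k$; that
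is, $u_{e+k}=-ng_k$. In $\F_p$ we have $u_e=1/m=-d$ and $e=-(d+1)$. Therefore
\eqref{e:rec} with $j=e+k$ gives $n(e+k)+d(e+nk)=0$, which simplifies to
$(d+1)(nk-n^2)=0$. Hence $k=n$, and $A$ is a coset of the subgroup of order
$n$.

We evaluate $T:=\sum_{a\ne b}b^2/(a-b)^2$ in two ways. With
$w_{ab}:=bz/(1-(a-b)z)$, we have
  $$ \frac{\partial^2G}{\partial y^2}(z,-1)=\frac1{1-z^d}
       \bigg(\Big(\sum_{a,b}w_{ab}\Big)^2+\sum_{a,b}w_{ab}^2\bigg). $$
The terms with $a=b$ can be dropped from both sums, as $\sigma_1=\sigma_2=0$.
Let $j$ be a positive multiple of $d$, and let $r=a-b$ and $r'=a'-b'$ be
non-zero. The coefficient of $z^j$ in $w_{ab}w_{a'b'}$ is
$bb'\sum_{i=0}^{j-2}r^i(r')^{j-2-i}$, which equals $-bb'/(rr')$ if $r\ne r'$,
and $(j-1)b^2/r^2$ if $r=r'$. Pairing $(a,b)$ with $(b,a)$ shows that
$\sum_{a\ne b}b/(a-b)=-d/2$. Thus the coefficient of $z^j$ in the large
parentheses is $(2j-1)T-d^2/4$. Summing over $j=d,2d,\dots,e$ and using
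$md=-1$, we find
  $$ h_e''(-1)=-(m-1)\Big(2T+\frac{d^2}4\Big). $$
At the same time, $h_e=\Pi/m$ gives
  $$ h_e''(-1)=\frac1m\sum_{i=1}^{m-1}id(id-1)=-(m-1)\frac{d^2+5d}6. $$
It follows that $T=d(10-d)/24$.

On the other hand, as $A$ is a coset, $T=n\sum_x x^{-2}$, where $x$ runs over
the roots of $((1+x)^n-1)/x=n+\binom n2x+\binom n3x^2+\dotsb$. Hence
  $$ T=n\bigg(\frac{(n-1)^2}4-\frac{(n-1)(n-2)}3\bigg)=\frac{d(5-n)}{12}. $$
The two values agree only if $p$ divides $d-2n=n(n-3)$; that is, if $n=3$.
\end{proof}

\end{document}
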